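\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Non-Existence of Homotopy Coherent Dehn Twists\\ on Spin 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
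\maketitle

\begin{abstract}
We prove that a Dehn twist about a sphere of square $\pm2$ in a closed spin $4$-manifold of nonzero signature is never the monodromy of a smooth bundle over $\RP^\infty$. This settles the homotopy coherent Nielsen realization problem for these mapping classes, which had been solved for manifolds of $K3$ type. We also determine the coherently realizable involutions of the $K3$ lattice: they are those induced by isometries of Ricci-flat metrics. The main input is a pair of constraints on families of spin $4$-manifolds whose vertical tangent bundle is not spin. One of them extends Kato's $10/8$-type inequality from group actions to bundles. The proofs combine the twisted $\Pin(2)$-symmetry of the family monopole map with the Segal conjecture and equivariant $K$-theory.
\end{abstract}

\section{Introduction}

The Nielsen realization problem asks whether a finite subgroup $G\subset\pi_0\Diff(X)$ lifts to a group of diffeomorphisms of $X$. A lift gives, by the Borel construction, a smooth $X$-bundle over $BG$ with the prescribed monodromy. The \emph{homotopy coherent} Nielsen problem asks only for the bundle. Ruling out a bundle is harder than ruling out an action, since there is no fixed point set and no invariant metric to work with.

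In dimension four the basic mapping classes of finite order are the Dehn twists $T_S$ about embedded spheres $S$ of square $\pm2$. They have order two. Farb--Looijenga \cite{FL} showed that they are not realized by involutions of the $K3$ surface, and Konno \cite{Konno} extended this to all spin $4$-manifolds of nonzero signature. Homotopy coherent actions have recently been studied by Kang--Park--Taniguchi \cite{KPT1} and by Y.~Lin--Sha \cite{LS}. The latter proved that twists about $(-2)$-spheres in manifolds of $K3$ type are not coherently realizable. Their proof uses that the spin structure has odd Seiberg--Witten invariant, a property lost after one connected sum with $S^2\times S^2$. We solve the coherent problem in the full generality of Konno's theorem.

\begin{maintheorem}\label{A}
Let $X$ be a closed connected smooth spin $4$-manifold with $\sigma(X)\ne0$, and let $S\subset X$ be an embedded sphere of square $\pm2$. Then $T_S$ is not the monodromy of a smooth $X$-bundle over $\RP^N$ for any
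\[
N\ge\max\{3,\ \min(b^+(X),b^-(X))-1\}.
\]
In particular, $T_S$ is not coherently realizable, and $B\Diff(X)\to B\pi_0\Diff(X)$ has no section.
\end{maintheorem}

Nothing is assumed about $\pi_1(X)$ or about the gauge-theoretic invariants of $X$. For instance, the theorem applies to $X'\#(S^2\times S^2)$ for every spin $X'$ of nonzero signature. The signature hypothesis is needed: the twist about the antidiagonal of $S^2\times S^2$ is isotopic to the exchange of the factors. For the $K3$ lattice we can decide the question for all involutions.

\begin{maintheorem}\label{B}
For an involution $\iota$ of the lattice $H^2(K3;\Z)$, the following are equivalent:
\begin{enumerate}
\item $\iota$ is the monodromy of a smooth $K3$-bundle over $\RP^3$;
\item $\iota$ is the monodromy of a smooth $K3$-bundle over $\RP^\infty$;
\item $\iota$ is induced by an isometric involution of a Ricci-flat metric on $K3$.
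\end{enumerate}
\end{maintheorem}

One cannot replace $\RP^3$ by $\RP^2$, over which every mapping class of order two occurs.

The proof of Theorem \ref{A} starts with a Wu class computation. It shows that the vertical tangent bundle $V\pi$ of a hypothetical bundle over $\RP^N$ cannot be spin, although every fiber is. We then need constraints on families of this kind. Below, $H^+$ is the bundle of maximal positive subspaces in the second cohomology of the fibers, and $t$ generates $H^1(\RP^N;\Z_2)$. For an involution $\iota$ of $H^2(X;\R)$, we let $k(\iota)$ be the dimension of a maximal positive subspace of its $(-1)$-eigenspace.

\begin{maintheorem}\label{C}
Let $\pi\colon E\to B$ be a smooth bundle over a compact connected manifold, whose fiber $X$ is a closed connected oriented $4$-manifold with $\sigma(X)<0$ and $b^+(X)=b$. Suppose that $w_2(V\pi)=\pi^*w$, where $w\in H^2(B;\Z_2)$ has an integral lift.
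\begin{enumerate}
\item In the polynomial ring $H^*(B;\Z_2)[q]$,
\[
q^3+wq\quad\text{divides}\quad\sum_{i=0}^b w_i(H^+)\,q^{b-i}.
\]
\item There is an $N_0$, depending only on $\sigma(X)$ and $b$, with the following property. If $B=\RP^N$ with $N\ge N_0$ and $w=t^2$, then the monodromy $\iota$ satisfies
\[
k(\iota)\ge-\frac{\sigma(X)}{16}+1.
\]
\end{enumerate}
\end{maintheorem}

For $w=0$, part (1) is a theorem of Baraglia \cite[Theorem 1.2]{Bar}, and for $K3$ it recovers a constraint of Baraglia--Konno \cite{BK}. For an actual involution, the inequality in (2) goes back to Kato \cite{Kato}; see also \cite{KMT1,Konno}.

The key idea comes from the work of J.~Lin--Majewski--Rzemieniecki \cite{LMR} on Cayley fibrations. They observed that when $w_2(V\pi)$ is pulled back from the base, the family monopole map remains equivariant under a \emph{bundle} of groups with fiber $\Pin(2)$, and that the orbit spaces of this action remember $w$. We use their formalism throughout. Part (1) follows by running Baraglia's Euler class argument on such an orbit space.

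Part (2) needs more. The desuspension used in \cite{LMR} requires a base of small dimension, whereas ours is arbitrarily large. We use the Segal conjecture instead. It shows that a family of monopole maps over a large enough $\RP^N$ produces a single stable map with the symmetry that an actual involution would have provided. We can then take fixed points of an involution that does not act on $X$ at all, and finish with a $K$-theory calculation in the manner of Bryan \cite{Bryan} and Kato. A connection between the Segal conjecture and family Bauer--Furuta invariants was pointed out earlier by Szymik \cite{Szy}.

\section{Background}

Throughout, $X$ is a closed connected oriented smooth $4$-manifold with $\sigma(X)\ne0$. Every diffeomorphism of $X$ then preserves the orientation. Cohomology has $\Z_2$-coefficients unless stated otherwise, and $e(\cdot)$ denotes the mod $2$ Euler class. We write $\lambda$ for the tautological real line bundle over $\RP^N$.

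\begin{definition}
A mapping class of order two, or an involution of $H^2(X;\Z)$, is \textbf{coherently realizable} if it is the monodromy of a smooth $X$-bundle over $\RP^\infty$, that is, of a map $\RP^\infty\to B\Diff(X)$.
\end{definition}

Such a map determines a smooth bundle over each $\RP^N$. Any two maximal positive subbundles of the flat bundle with fiber $H^2(X;\R)$ are isomorphic. So a bundle over $\RP^N$, $N\ge2$, with monodromy $\iota$ has
\begin{equation}\label{Hplus}
H^+\cong\R^{\,b-k}\oplus\lambda^{\oplus k},\qquad b=b^+(X),\quad k=k(\iota).
\end{equation}

Let $S\subset X$ be a sphere of square $\pm2$ with Poincar\'e dual $\delta$. The Dehn twist $T_S$ is supported in a tubular neighborhood of $S$, its square is smoothly isotopic to the identity, and
\begin{equation}\label{PL}
T_S^*x=x\mp(x\cdot\delta)\,\delta;
\end{equation}
see \cite{Seidel}. Every loop in $X$ can be pushed off the support of $T_S$. Hence $T_S$ fixes the isomorphism class of every spin structure.

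We will use the following standard consequence of the Torelli theorem, the surjectivity of the period map and Yau's theorem; see \cite{FL}.

\begin{theorem}\label{torelli}
Let $\Pi\subset H^2(K3;\R)$ be a positive $3$-plane orthogonal to no integral class of square $-2$. Then $K3$ has a Ricci-flat metric whose isometry group maps isomorphically onto the group of lattice automorphisms that preserve $\Pi$ and its orientation.
\end{theorem}

We also need the Segal conjecture, proved by Carlsson \cite{Car}, in the following form. Here $\mathbb S/2^s$ is the cofiber of $2^s$ on the equivariant sphere spectrum.

\begin{theorem}\label{segal}
For a finite $2$-group $A$ and $s\ge1$, the map $\mathbb S/2^s\to F(EA_+,\mathbb S/2^s)$ is an equivalence of genuine $A$-spectra.
\end{theorem}

\section{Restricting the Type of a Coherent Involution}

An involution of a spin $4$-manifold is even or odd according to the order of its lift to the spin structure. The type is usually read off from the fixed point set. In this section we define the type of a bundle and read it off from the monodromy.

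\begin{lemma}\label{w}
Let $\pi\colon E\to B$ be a smooth $X$-bundle whose monodromy fixes the isomorphism class of a spin structure. Then $w_2(V\pi)=\pi^*w$ for some $w\in H^2(B)$.
\end{lemma}

\begin{proof}
The oriented frame bundle of $V\pi$ fibers over $B$, with fiber the frame bundle $\mathrm{Fr}(X)$. The spin structure is a monodromy-invariant class in $H^1(\mathrm{Fr}(X))$, so it transgresses to some $w\in H^2(B)$. It restricts to the generator of $H^1(\mathrm{SO}(4))$, which transgresses to $w_2(V\pi)$ in the fibration over $E$. Naturality of the transgression gives the claim.
\end{proof}

We call a bundle over $\RP^N$ \textbf{even} if $w_2(V\pi)=0$, and \textbf{odd} if $w_2(V\pi)=\pi^*t^2$. Note that $t^2$ is the reduction of $c_1(\lambda\otimes\C)$. We write $\tilde\pi\colon\tilde E\to S^N$ for the pullback of the bundle, $p\colon\tilde E\to E$ for the double cover, and $\tau$ for its deck transformation.

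\begin{lemma}\label{extend}
For $N\ge3$, the restriction $H^2(\tilde E;\Z)\to H^2(X;\Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
The Wang sequence gives this for $N\ge4$, and gives injectivity for $N=3$. For $N=3$ the image is the kernel of the Wang derivation $\theta\colon H^2(X;\Z)\to H^0(X;\Z)$. The class $p_1(X)$ spans $H^4(X;\mathbb Q)$ and extends to $\tilde E$. Therefore $\theta(x^2)=2\theta(x)x$ is torsion for every $x$, and so $\theta(x)=0$.
\end{proof}

\begin{prop}\label{parity}
Let $E\to\RP^N$, $N\ge3$, have monodromy $\iota$ and satisfy $w_2(V\pi)=\pi^*w$. If $x\cdot\iota x$ is odd for some $x\in H^2(X;\Z)$, then $w=t^2$.
\end{prop}

\begin{proof}
By Lemma \ref{extend} there is a complex line bundle $\Lambda\to\tilde E$ whose first Chern class $\tilde x$ restricts to $x$. Let $\xi=p_*\Lambda$ be its direct image, a complex bundle of rank two on $E$, and put $c=w_4(\xi)$. On a fiber, $\xi$ is a sum of line bundles with Chern classes $x$ and $\iota x$. Integration along the fiber thus gives $\pi_!c=1$.

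The determinant of $\xi$ is the norm of $\Lambda$ tensored with $\pi^*\lambda$. Hence $w_2(\xi)=p_!\tilde x+\pi^*t^2$, and the Wu formula gives
\[
\pi_!(\mathrm{Sq}^2c)=\pi_!\bigl(w_2(\xi)\,c\bigr)=t^2+\pi_!p_!(\tilde x\,p^*c).
\]
The last term is the transfer of $\tilde\pi_!(\tilde x\,p^*c)\in H^2(S^N)=0$. On the other hand, we have
$\mathrm{Sq}(\pi_!c)=\pi_!\bigl(\mathrm{Sq}(c)\,w(V\pi)^{-1}\bigr)$,
where $w(V\pi)$ is the total Stiefel--Whitney class. Since $V\pi$ is oriented, the part of degree two reads
\[
\pi_!(\mathrm{Sq}^2c)=\pi_!\bigl(w_2(V\pi)\,c\bigr)=w.\qedhere
\]
\end{proof}

Theorem \ref{B} also requires one fact about even bundles. Its proof uses the monopole map and is given in Subsection \ref{sec:even}.

\begin{prop}\label{even}
Suppose that $\sigma(X)<0$ and $b_1(X)=0$. Let $E\to\RP^N$ be an even bundle with $N\ge\max\{3,b^+(X)\}$, whose monodromy satisfies $k(\iota)=0$. Then no $\delta\in H^2(X;\Z)$ satisfies both $\iota\delta=-\delta$ and $\delta^2=-2$.
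\end{prop}

\section{Proofs of Theorems \ref{A} and \ref{B}}

In this section we assume Theorem \ref{C} and Proposition \ref{even}.

\begin{proof}[Proof of Theorem \ref{A}]
Orient $X$ so that $\sigma(X)<0$. Then $b=b^+(X)$ is the smaller of $b^\pm(X)$. Suppose that $T_S$ is the monodromy of a bundle over $\RP^N$ with $N\ge3$. Since $\delta^2=\pm2$, the class $\delta$ is primitive modulo torsion, so $x\cdot\delta=1$ for some integral class $x$. The intersection form is even, so $x\cdot T_S^*x=x^2\mp1$ is odd by \eqref{PL}. Lemma \ref{w} and Proposition \ref{parity} show that the bundle is odd.

By \eqref{Hplus} and Theorem \ref{C}(1), the polynomial $q(q+t)^2$ divides $q^{b-k}(q+t)^k$. In particular $b\ge3$. Here $k\le1$, because $T_S^*$ is a reflection. Monic polynomials are not zero divisors, so $q+t$ divides $q^{b-k-1}$. Setting $q=t$ gives $t^{b-k-1}=0$, and hence $N<b-1$.
\end{proof}

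\begin{proof}[Proof of Theorem \ref{B}]
The Borel construction gives $(3)\Rightarrow(2)$, and restriction gives $(2)\Rightarrow(1)$. Assume (1). Lemma \ref{w} applies because the spin structure is unique. As $b=3$, Theorem \ref{C}(1) says that
\[
q^{3-k}(q+t)^k=q^3+wq.
\]
Thus either $k=2$, or $k=0$ and the bundle is even.

Choose maximal positive subspaces $\Pi_\pm$ of the $(\pm1)$-eigenspaces of $\iota$, and let $\Pi=\Pi_+\oplus\Pi_-$. Since $k$ is even, $\iota$ preserves $\Pi$ and its orientation. If an eigenspace contains positive vectors, it is spanned by them. Its maximal positive subspaces orthogonal to a given nonzero vector then form a nowhere dense set. By Baire's theorem, we may choose each nonzero $\Pi_\pm$ to be orthogonal to no nonzero rational vector of its eigenspace.

If $k=2$, no nonzero integral class is orthogonal to $\Pi$. If $k=0$, the integral classes orthogonal to $\Pi$ are those reversed by $\iota$, and none of them has square $-2$ by Proposition \ref{even}. In both cases Theorem \ref{torelli} gives (3).
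\end{proof}

We record two further consequences. The first concerns products of twists.

\begin{cor}
Let $X$ be spin with $\sigma(X)<0$. Let $S_1,\dots,S_m$, $m\ge1$, be disjoint spheres of square $\pm2$, exactly $k$ of which have square $+2$. The class $T=T_{S_1}\cdots T_{S_m}$ is not coherently realizable in either of the following cases:
\begin{enumerate}
\item $k\le-\sigma(X)/16$, and $\sum_i[S_i]$ has odd intersection with some integral class;
\item $k=0$ and $b_1(X)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $k(T^*)=k$, so Theorem \ref{C}(2) excludes odd bundles in both cases. By \eqref{PL}, $x\cdot T^*x\equiv\sum_i x\cdot[S_i]\pmod 2$. So in case (1) the bundle would have to be odd, by Proposition \ref{parity}. In case (2), even bundles are excluded by Proposition \ref{even}, applied to the dual of $S_1$.
\end{proof}

The second is a homotopy coherent version, for actions of odd type, of the vanishing theorems of Atiyah--Hirzebruch \cite{AH} and Ruberman \cite{Rub}.

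\begin{cor}\label{nil}
If $H^+$ is trivial in Theorem \ref{C}, then $w^{\lfloor(b-1)/2\rfloor}=0$. Consequently, let $X$ be spin with $\sigma(X)\neq0$. Then every smooth $X$-bundle over $\CP^\infty$ has $w_2(V\pi)=0$, and no odd $X$-bundle over $\RP^\infty$ has homologically trivial monodromy.
\end{cor}

\begin{proof}
Put $m=\lfloor(b-1)/2\rfloor$. The remainder of $q^b$ modulo $q^3+wq$ is $w^mq^{b-2m}$, so $w^m=0$. For the other statements, orient $X$ so that $\sigma(X)<0$, use Lemma \ref{w}, and restrict to a large skeleton.
\end{proof}

For the fiber $E(4)$ this gives only $w^3=0$, so it does not recover the sharper result of \cite{LMR} over four-dimensional bases.

\begin{rem}
Let $X=K3\#m(S^2\times S^2)$. For large $m$, the boundary twist of $X\setminus\mathring D^4$ is smoothly trivial \cite{OP}. It is the twist along the circle action of weights $(1,2)$ on $S^3$. Nevertheless, the involution contained in this circle has no homologically trivial coherent extension over $X\setminus\mathring D^4$. Indeed, gluing in the linear disc bundle would give an $X$-bundle with a section along which $V\pi\cong\R^2\oplus\lambda^{\oplus2}$, contrary to Corollary \ref{nil}. A passage from trivial boundary twists to coherent extensions of Seifert actions is used in \cite{KPT1}. The example shows that homologically trivial extensions cannot be obtained in this way in general. None of our arguments relies on \cite{KPT1}.
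\end{rem}

\section{Proof of Theorem \ref{C}}

From now on $\sigma(X)<0$ and $n=-\sigma(X)/16$. The fiber is spin, so $n$ is a positive integer. For a vector bundle $W$ we write $S(W)$ for its unit sphere bundle and $S^W$ for its fiberwise one-point compactification.

\subsection{Twisted family spin structures}

We recall the formalism of \cite[Section 5.3]{LMR}. Choose a Hermitian line bundle $\LL\to B$ with $c_1(\LL)\equiv w$. Since $w_2(V\pi)=\pi^*w$, the bundle $V\pi$ has a spin$^c$ structure with determinant $\pi^*\LL$. Let $S^\pm$ be its spinor bundles, for some fiberwise metric.

A unit vector $u\in\LL_z$, $z\in B$, trivializes the determinant over the fiber $E_z$. It therefore gives a spin structure on $E_z$ and a quaternionic structure $j_u$ on $S^\pm|_{E_z}$, with $j_{\zeta u}=\zeta j_u$ for $\zeta\in S^1$. Hence $S^\pm$ are modules over the bundle of quaternion algebras
\[
\HH_\LL=\underline\C\oplus\LL,
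\]
in which any unit vector of $\LL$ can serve as $j$. Let $G=S(\underline\C)\sqcup S(\LL)\subset\HH_\LL$. This is a bundle of groups over $B$ with fiber $\Pin(2)$. It acts fiberwise on every $\HH_\LL$-module, freely away from zero. We let it act on differential forms through the sign character, which is $1$ on $S(\underline\C)$ and $-1$ on $S(\LL)$.

\subsection{The family monopole map}

The next statement is proved in \cite[Section 5.4]{LMR} for the families considered there. We indicate why the construction needs no assumption on $\pi_1(X)$ or $\pi_1(B)$.

\begin{prop}\label{monopole}
There are $\HH_\LL$-module bundles $W^+$ and $W^-=\HH_\LL^{\oplus m}$ of quaternionic ranks $m+n$ and $m$, a real vector bundle $U$, and a pointed $G$-equivariant map over $B$,
\[
f\colon S^{W^+\oplus U}\longrightarrow S^{W^-\oplus U\oplus H^+},
\]
whose restriction to $S^U$ is the inclusion. Here $G$ acts on $U$ and $H^+$ by the sign character.
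\end{prop}

\begin{proof}
Let $\mathcal W^\pm$ be the bundles of fiberwise sections of $S^\pm$. Let $\mathcal U^+$ be the bundle of coexact imaginary $1$-forms and $\mathcal U^-$ that of imaginary self-dual $2$-forms. We take the usual Sobolev completions. The operator $d^+\colon\mathcal U^+\to\mathcal U^-$ is injective, and $\mathcal U^-=d^+\mathcal U^+\oplus H^+$. Consider
\[
\mu(\phi,a)=\bigl(D\phi+a\cdot\phi,\ d^+a-Q(\phi)\bigr),
\]
where $Q$ is the quadratic term of the Seiberg--Witten equations. On each fiber $D$ is the spin Dirac operator, of quaternionic index $n$, and $\mu$ is the usual $\Pin(2)$-equivariant monopole map. So $\mu$ is $G$-equivariant. It is a compact perturbation of $D\oplus d^+$, and preimages of bounded sets are bounded, uniformly over $B$ \cite[Proposition 3.1]{BF}.

By Kuiper's theorem there are isometries $\mathcal W^-\cong\HH_\LL\otimes_\R\ell^2$ of $\HH_\LL$-modules and $d^+\mathcal U^+\cong B\times\ell^2$. Let $W^-$ and $d^+U$ be the spans of the first $m$ coordinates, and put $Y=W^-\oplus d^+U\oplus H^+$. For large $m$, the bundle $W^-$ surjects onto every cokernel of $D$, so $W^+=D^{-1}(W^-)$ is a module bundle of rank $m+n$. Moreover $\mu(W^+\oplus U)$ avoids $S(Y^\perp)$; see \cite[Section 2]{BF} and \cite[Section 2.3]{BK}. Compose $\mu$ with the standard retraction of the complement of $S(Y^\perp)$ onto $S^Y$, which is equivariant. The resulting map has the required restriction because $\mu(0,a)=(0,d^+a)$.
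\end{proof}

\subsection{Cohomology of the orbit space}

For an $\HH_\LL$-module bundle $W$, put $P(W)=S(W)/G$. A $G$-equivariant vector bundle $Y\to B$ descends to a bundle $Y_P$ over $P(W)$.

\begin{lemma}\label{euler}
In $H^*(P(W^+))$ we have $e(W^-_P)\,e(H^+_P)=0$.
\end{lemma}

\begin{proof}
The map $f$ descends to a fiberwise pointed map over $P(W^+)$. It pulls back the Thom class of the target to $\beta$ times the Thom class of the source, for some $\beta\in H^*(P(W^+))$. Restricting to $S^{U_P}$ and using the Thom isomorphism for $U_P$, we get
\[
e(W^-_P)\,e(H^+_P)=\beta\,e(W^+_P).
\]
The bundle $W^+_P$ has a tautological nowhere vanishing section, so $e(W_P^+)=0$.
\end{proof}

Let $\gamma\to P(W)$ be the line bundle given by the sign character. Put $q=w_1(\gamma)$ and $v=e((\HH_\LL)_P)\in H^4(P(W))$, where $G$ acts on $\HH_\LL$ by left multiplication.

\begin{lemma}\label{ring}
If $W$ has quaternionic rank $d\geq1$, then $H^*(P(W))$ is a free $H^*(B)$-module on the classes $q^iv^l$ with $0\le i\le2$ and $0\le l<d$. Moreover $q^3+wq=0$.
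\end{lemma}

\begin{proof}
The fiber $S(\HH^d)/\Pin(2)$ is an $\RP^2$-bundle over $\mathbb{HP}^{d-1}$, and the listed classes restrict to a basis of its cohomology. The first claim is therefore the Leray--Hirsch theorem.

For the relation, first let $W=\HH_\LL$. The map $x\mapsto x^{-1}ix$ sends $S(\HH_\LL)$ to the unit sphere bundle of $\operatorname{Im}\HH_\LL=i\R\oplus\LL$. Under left multiplication by $G$ it transforms by the sign character. It is thus a nowhere vanishing section of $\gamma\otimes(\R\oplus\LL)$ over $P(\HH_\LL)$. The Euler class of this bundle is $q^3+wq$.

For general $W$, consider $P(W)\subset P(W\oplus\HH_\LL)\supset P(\HH_\LL)$. By the first claim, the second inclusion induces an isomorphism on $H^3$. So the relation holds on the middle space, and hence on $P(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $c_0+c_1q+c_2q^2$, with $c_i\in H^*(B)$, be the remainder of $\sum_iw_i(H^+)q^{b-i}$ on division by $q^3+wq$. Since $H^+_P=H^+\otimes\gamma$, this remainder equals $e(H^+_P)$ in $H^*(P(W^+))$. Also $e(W^-_P)=v^m$. Lemma \ref{euler} gives
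\[
(c_0+c_1q+c_2q^2)\,v^m=0.
\]
Since $m<m+n$, the classes $v^m,qv^m,q^2v^m$ belong to the basis in Lemma \ref{ring}. Hence all $c_i$ vanish.
\end{proof}

\subsection{Even bundles}\label{sec:even}

Here we twist the monopole map by complex conjugation. Case 2 below is a family version of the Donaldson-type theorem of real Seiberg--Witten theory \cite{KMT2}.

\begin{proof}[Proof of Proposition \ref{even}]
Suppose that $\delta$ exists. By Lemma \ref{extend}, it is the restriction of $c_1(\Lambda)$ for a Hermitian line bundle $\Lambda\to\tilde E$ with $\tau^*\Lambda\cong\bar\Lambda$. So $\tau$ has an antilinear isometric lift $\rho$ to $\Lambda$. As $H^1(\tilde E;\Z)=0$, we can write $\rho^2=e^{ih}$ for a real function $h$. Because $\rho$ commutes with $\rho^2$, the function $h+h\circ\tau$ is a constant in $2\pi\Z$. After replacing $\rho$ by $e^{-ih/2}\rho$ we have $\rho^2=\pm1$. Fix a $\rho$-invariant unitary connection on $\Lambda$.

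Choose a spin structure on $V\pi$, and pull back its spinor bundles, with their quaternionic structure $j$, to $\tilde E$. Then $\kappa=j\tau\otimes\rho$ is an antilinear lift of $\tau$ to $S^\pm\otimes\Lambda$, with $\kappa^2=\pm1$. It commutes with the twisted fiberwise Dirac operator $D_\Lambda\colon\mathcal W^+\to\mathcal W^-$ over $S^N$. The complex index of $D_\Lambda$ is $\delta^2/2-\sigma(X)/8=2n-1$, which is odd and positive.

\emph{Case 1: $\kappa^2=-1$.} Choose sections $s_1,\dots,s_l$ of $\mathcal W^-$ that span the cokernel of $D_\Lambda$ at every point. Together with their images under $\kappa$, they extend $D_\Lambda$ to an equivariant surjection $\mathcal W^+\oplus\underline\C^{2l}\to\mathcal W^-$. Its kernel is a complex bundle of odd rank on $S^N$, with an antilinear lift of the antipodal map whose square is $-1$. Its determinant line bundle carries such a lift too, and is trivial since $N\ge3$. Write the lift as $(x,\zeta)\mapsto(-x,g(x)\bar\zeta)$. Then $g(-x)\overline{g(x)}=-1$, so $g/|g|\colon S^N\to S^1$ is an odd map. This contradicts the Borsuk--Ulam theorem.

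\emph{Case 2: $\kappa^2=1$.} Form the map $\mu$ of Proposition \ref{monopole} with $D_\Lambda$ in place of $D$. It differs from the monopole map of this spin$^c$ structure by a fixed curvature term, so it satisfies the same a priori bounds. It commutes with $\kappa$, which acts on imaginary forms by $-\tau$. Hence it descends to a map of real Hilbert bundles over $\RP^N$, with the forms twisted by $\lambda$. The descended map is equivariant for $\{\pm1\}$ acting on spinors. The same approximation gives real bundles $W^\pm$ with $\operatorname{rank}W^+-\operatorname{rank}W^-=4n-2>0$, and an equivariant map
\[
S^{W^+\oplus U}\longrightarrow S^{W^-\oplus U\oplus(H^+\otimes\lambda)}
\]
extending the inclusion of $S^U$. By \eqref{Hplus}, $e(H^+\otimes\lambda)=t^b$. The proof of Lemma \ref{euler}, with $\{\pm1\}$ in place of $G$, gives $e(W^-_P)\,t^b=0$ on the real projective bundle of $W^+$. The class $e(W^-_P)$ is nonzero on each fiber, so it belongs to a Leray--Hirsch basis. Thus $t^b=0$, which contradicts $N\ge b$.
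\end{proof}

\subsection{Reduction to a finite symmetry group}

We turn to Theorem \ref{C}(2). Let $B=\RP^N$, $\LL=\lambda\otimes\C$ and $k=k(\iota)$. Pull back the map $f$ of Proposition \ref{monopole} to $S^N$. There $\LL$ is trivial, and the deck transformation acts on it by $-1$. So $W^\pm$ become quaternionic bundles with an involution $\tau$ that covers the antipodal map, commutes with $i$ and anticommutes with $j$. Put
\[
r=\tau\circ ij.
\]
Then $r^2=1$ and $rj=jr$. On $W^\pm$ we have $ri=-ir$, and on $U$ and $H^+$ we have $r=-\tau$. Thus $f$ is equivariant for
\[
A=\langle j\rangle\times\langle r\rangle\cong C_4\times C_2.
\]
We use three representations of $A$:
\[
\chi\colon(j,r)\mapsto(\sqrt{-1},1),\qquad
\varepsilon\colon(j,r)\mapsto(-1,1),\qquad
\lambda\colon(j,r)\mapsto(1,-1).
\]
The first is a complex line and the other two are real lines. As an $A$-space, $S^N=S((N+1)\lambda)$. By \eqref{Hplus}, the pullback of $H^+$ is the product bundle with fiber
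\[
H=k\varepsilon\oplus(b-k)\varepsilon\lambda.
\]
The Dirac index is also given by a representation.

\begin{lemma}\label{index}
Over $S^{N-2}$, the $A$-bundle $W^+$ is stably isomorphic to $W^-\oplus I$, where $I=n\chi\oplus n\chi\lambda$.
\end{lemma}

\begin{proof}
Use $j$ as the complex structure on $W^\pm$. Then $r$ is complex linear, so $W^+/r-W^-/r$ is a class $\Delta\in K(\RP^N)$ of rank $2n$. The group $\tilde K(\RP^N)$ is cyclic of order $2^{\lfloor N/2\rfloor}$, generated by $1-\lambda_\C$ \cite{Adams}. Hence
\[
\Delta=n(1+\lambda_\C)+c\,(1-\lambda_\C)
\]
for some $c\in\Z$, and $\bar\Delta=\Delta$. Multiplication by $i$ anticommutes with both $j$ and $r$, so $\bar\Delta=\lambda_\C\Delta$. It follows that $2c\,(1-\lambda_\C)=0$. Therefore $c\,(1-\lambda_\C)$ vanishes on $\RP^{N-2}$.
\end{proof}

Let $Z=S^{I}\wedge S^{-H}$. This is a finite $A$-spectrum that depends only on $n$, $b$ and $k$. Every $A$-vector bundle over a compact $A$-space is a summand of a product bundle. By Lemma \ref{index}, a fiberwise suspension of $f$ over $S^{N-2}$ is thus an $A$-map
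\[
S((N-1)\lambda)_+\wedge S^{R\oplus I}\longrightarrow S^{R\oplus H}
\]
for some representation $R$. It defines an equivariant stable cohomotopy class
\begin{equation}\label{class}
[f]\in\pi^0_A\bigl(S((N-1)\lambda)_+\wedge Z\bigr).
\end{equation}
The element $j$ fixes no nonzero vector of $W^\pm$, $U$ or $H^+$, and $f(0)=0$. So over each point of $S^{N-2}$, the suspended map has degree $\pm1$ on $j$-fixed points.

\subsection{Lifting by the Segal conjecture}

Since $S(\lambda)=A/\langle j\rangle$, we have $\pi^0_A(S(\lambda)_+\wedge Z)=\pi^0_{\langle j\rangle}(Z)$.

\begin{lemma}\label{lift}
There is an $M_0$, depending only on $Z$, with the following property. If $M\ge M_0$ and $x\in\pi^0_{\langle j\rangle}(Z)$ extends to $\pi^0_A(S(M\lambda)_+\wedge Z)$, then $x$ is the restriction of a class in $\pi^0_A(Z)$.
\end{lemma}

\begin{proof}
The cofiber sequences $S(M\lambda)_+\to S^0\to S^{M\lambda}$ give compatible connecting maps
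\[
\partial_M\colon\pi^0_A(S(M\lambda)_+\wedge Z)\longrightarrow\pi^1_A(S^{M\lambda}\wedge Z).
\]
We must show that $\partial_1x=0$. The group $\Gamma=\pi^1_A(S^\lambda\wedge Z)$ is finitely generated. Choose $s\ge1$ so that $2^s$ annihilates its $2$-primary torsion, and consider the finite groups
\[
\Gamma_M=[S^{M\lambda}\wedge Z,\ \Sigma\,\mathbb S/2^s]^A.
\]
The space $S^{\infty\lambda}$ is nonequivariantly contractible, so $EA_+\wedge S^{\infty\lambda}$ is equivariantly contractible. Theorem \ref{segal} gives $[S^{\infty\lambda}\wedge Z,\Sigma\,\mathbb S/2^s]^A=0$. By the Milnor sequence, $\varprojlim\Gamma_M=0$. As the groups are finite, the map $\Gamma_{M_0}\to\Gamma_1$ is zero for some $M_0\ge2$.

Let $x$ extend over $S(M\lambda)$ with $M\ge M_0$. Then $\partial_1x$ is restricted from $S^{M\lambda}\wedge Z$, so its image in $\Gamma_1$ vanishes. Thus $\partial_1x=2^sy$ for some $y\in\Gamma$.

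Next, the inclusion $S(\lambda)\subset S(2\lambda)$ is $A$-homotopic, by a rotation, to its composite with the exchange of the two points. So $x$ is invariant under $A/\langle j\rangle$, and $2x$ is the restriction of the transfer of $x$. Hence $2\,\partial_1x=0$. It follows that $y$ is $2$-primary torsion, and so $\partial_1x=2^sy=0$.
\end{proof}

\subsection{Equivariant $K$-theory}

The last ingredient is the Borsuk--Ulam type statement behind Kato's inequality. We include the proof because our map is only known to have odd degree on fixed points.

\begin{lemma}\label{K}
Let $R$ be a representation of $C_4=\langle j\rangle$ and let $n\geq1$. Suppose that a pointed $C_4$-map $g\colon S^{R\oplus n\chi}\to S^{R\oplus k\varepsilon}$ has odd degree $d$ on $C_4$-fixed points. Then $k\ge n+1$.
\end{lemma}

\begin{proof}
After suspending we may assume that $R$ is complex. Suppose that $k\le n$, and put $l=\lceil n/2\rceil$. Compose $g$ with the inclusion $k\varepsilon\subset l(\varepsilon\otimes\C)$. The composite $g'$ is a map between complex representation spheres. It multiplies Bott classes by a virtual character $\alpha=\sum_{i=0}^3a_i\chi^i$.

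We use tom Dieck's character formula \cite[Section 9.7]{tD}. For $h\in C_4$, it says that $\alpha(h)$ is the degree of $g'$ on $h$-fixed points, multiplied by $\det(1-h)$ on the nonfixed part of the target and divided by the same determinant for the source. The degree is zero if the two fixed spheres have different dimensions.

The underlying map of $g'$ factors through a sphere of smaller dimension than the source, so $\alpha(1)=0$. The $j^2$-fixed spheres differ in dimension by $2l>0$, so $\alpha(j^2)=0$. Thus $a_2=-a_0$ and $a_3=-a_1$, which gives $|\alpha(j)|^2=4(a_0^2+a_1^2)$. But the formula at $j$ gives
\[
|\alpha(j)|^2=d^2\,2^{2l-n}.
\]
This is not divisible by $4$, since $d$ is odd and $2l-n\le1$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
For fixed $n$ and $b$ there are finitely many possible spectra $Z$, one for each $k\le b$. Choose $N_0$ so that $N_0-1\ge M_0$ for all of them, and let $N\ge N_0$. Apply Lemma \ref{lift} to the restriction of \eqref{class} to $S(\lambda)$. After enlarging $R$, we obtain a pointed $A$-map
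\[
g\colon S^{R\oplus I}\longrightarrow S^{R\oplus H}
\]
that is $\langle j\rangle$-homotopic to a suspension of the monopole map of one fiber.

On $j$-fixed points, $g$ is an $r$-equivariant self-map of a representation sphere, of degree $\pm1$. By Smith theory, the degree of such a map is congruent modulo $2$ to its degree on $r$-fixed points. So $g$ has odd degree on $A$-fixed points.

Finally, restrict $g$ to $r$-fixed points. Since $I^r=n\chi$ and $H^r=k\varepsilon$, this gives a $C_4$-map
\[
S^{R^r\oplus n\chi}\longrightarrow S^{R^r\oplus k\varepsilon}
\]
of odd degree on $C_4$-fixed points. Lemma \ref{K} yields $k\ge n+1$.
\end{proof}

\end{document}
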